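\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\lesssim}
\newcommand{\scri}{\mathscr{I}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\Ks}{\mathcal{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
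\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Scattering of Maxwell Potentials on Radiating Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove asymptotic completeness for finite energy Maxwell potentials on asymptotically flat spacetimes which may carry gravitational radiation and which become stationary, without horizons or ergoregions, in the far past and future. The metric need not be small, non-trapping, exactly Schwarzschild near spatial infinity, or regular at conformal infinity. The class includes the Lindblad--Rodnianski vacuum spacetimes. In one global Coulomb gauge the potentials converge to their data on null infinity, and the trace operators are isomorphisms. For arbitrary spatial topology we show that the only non-radiating part of a field is a static one, determined by finitely many charges. The scattering operator is symplectic and is an isomorphism of $\dot H^s(\R;L^2(\Sp))$ for every $0\le s\le1$.
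\end{abstract}

\section{Introduction}

A scattering theory asks whether a field is determined by the radiation it emits, and whether that radiation can be prescribed freely. In general relativity the radiation lives on Penrose's null infinity $\scri^\pm$ \cite{Pen65}. Friedlander \cite{Fri80} identified the Lax--Phillips theory \cite{LP67} with the solution of a Goursat problem from $\scri^\pm$, and Mason and Nicolas \cite{MN04} solved this problem for Dirac and Maxwell fields on non-stationary spacetimes with a regular conformal boundary. The method has since been applied to black hole exteriors \cite{Mok19} and to the Vaidya metric \cite{Cou24}. Nicolas and Taujanskas \cite{NT22} (see also \cite{Tau23}) passed from Maxwell fields to Maxwell \emph{potentials}. They obtained a scattering isomorphism of $\dot H^1(\R;L^2(\Sp))$ on Corvino--Schoen--Chru\'sciel--Delay (CSCD) spacetimes whose initial slice has small Ricci curvature, using a gauge patched together from two Lorenz gauges.

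CSCD spacetimes are special. They are exactly stationary near spatial infinity, all their light rays escape, and their conformal metric is regular at null and timelike infinity. This regularity is not expected of general vacuum perturbations of Minkowski space \cite{LR10,Lin17,HV20}, and a spacetime containing a compact star may trap light stably. Trapping is no obstacle to scattering when the metric is stationary. This was shown for scalar waves without ergoregions by Moschidis \cite{Mos16}, and static spectral theories for forms on manifolds with topology are developed in \cite{Str21,SW22,CW26}. Those arguments use the time-translation symmetry.

In this paper we treat radiation, trapping and topology together. We impose bounds on the metric and two of its first derivatives, and ask that its stationary limits be asymptotically flat (Definition \ref{def:adm}). In a bounded region of space the time derivative of the metric need only be integrable in time, with no rate. In the wave zone it need not be integrable.

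The main difficulty is to exclude energy that never reaches $\scri^+$, since we have neither a regular point $i^+$ nor an integrated local energy decay estimate. We first show that the energy of a solution cannot drift to infinite frequency. This lets us transfer the RAGE theorem from the limiting metric to the dynamical one, and gives decay of the local energy in the mean. One weighted identity then confines the energy to bounded retarded times, where the field can be compared with a flat one. No angular derivative of the dynamical metric is estimated.

Several of the tools are standard. We write the metric as an optical medium \cite{Ple60}, and use Alinhac's ghost weight \cite{Ali01}, Friedrichs' commutator \cite{Fri54}, Cook's method, and the multiplier $rL$ of Dafermos and Rodnianski \cite{DR10}. Uniform energy bounds for Maxwell fields on small radiating backgrounds were proved by Kauffman \cite{Kau18}. The RAGE theorem was applied to periodically moving obstacles by Georgiev and Petkov \cite{GP89}.

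Section \ref{sec:setup} describes the spacetimes and the equations. Section \ref{sec:est} contains the estimates and Section \ref{sec:scat} the scattering construction. Time-periodic fields on the limiting spacetimes are excluded in the appendix. Our main results, stated in full in Theorems \ref{thm:fields}, \ref{thm:pot} and \ref{thm:scale}, are as follows.

\begin{theorem*}[Scattering theory for potentials]
Let $(\R\times\Sigma,g)$ be admissible, with $H^1(\Sigma;\R)=0$. Every finite energy Maxwell field has a unique potential in the global Coulomb gauge. The potential attains data on $\scri^\pm$ in the scattering norm, and the trace operators
\[ \mathfrak T^\pm:\dot H^1_C(\Sigma)\oplus L^2_C(\Sigma)\longrightarrow\dot H^1(\R;L^2(\Sp)) \]
are isomorphisms. The scattering operator $\mathscr S=\mathfrak T^+\circ(\mathfrak T^-)^{-1}$ is symplectic, and induces an isomorphism of $\dot H^s(\R;L^2(\Sp))$ for every $s\in[0,1]$.
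\end{theorem*}

\begin{theorem*}[Scattering theory for arbitrary topology]
On any admissible spacetime, a finite energy Maxwell field is asymptotic as $t\to\pm\infty$ to the sum of a radiation term and a static field of the limiting metric. The two terms can be prescribed freely at either end and determine the field. The static fields form a space of real dimension $2b_1(\Sigma)$.
\end{theorem*}

The value $s=1$ is the one considered in \cite{NT22}, and $s=\frac12$ gives the one-photon space. We do not claim that every spacetime satisfying the abstract CSCD axioms of \cite{NT22} has an admissible chart. For that class we remove the smallness assumption directly, in Remark \ref{rmk:NT}.

\section{Setup}\label{sec:setup}

\subsection{Conventions and Notation}

Let $\Sigma$ be a connected oriented $3$-manifold which is the union of a compact \emph{core} and an \emph{end} $\{x\in\R^3:|x|\ge1\}$. Fix a smooth Riemannian metric $h_0$ on $\Sigma$ which is Euclidean in the end. Fix also a smooth positive function $r$, equal to $|x|$ in the end and at most $1$ on the core. We set
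\[ n=\nabla r,\qquad \omega=x/|x|,\qquad u=t-r,\qquad L=\partial_t+\partial_r,\qquad \eta=\dd t^2-h_0 . \]
We use $h_0$ to identify vectors with $1$-forms and to define $\curl$, $\dv$, $\times$ and $\jb{Z,Z'}=\bar Z\cdot Z'$. The inner product and norm of $L^2(\Sigma)$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\jb{u}=(1+u^2)^{1/2}$. Tensors in the end are differentiated through their Cartesian components. Since $h_0$ is complete, $\curl$ is self-adjoint with core $C_c^\infty$. Finally, $\xi(r)$ is a smooth cutoff with $0\le\xi\le1$, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$.

\subsection{Background Spacetimes}

\begin{definition}[Admissible spacetimes]\label{def:adm}
A locally Lipschitz metric $g=N^2\big((\dd t+\theta)^2-h\big)$ on $\R\times\Sigma$ is \emph{admissible} if there are $\delta\in(0,\frac14]$ and a bounded integrable function $\mu(t)\ge0$ such that the following hold for $t\ge0$, both for $g$ and for its time reversal.
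\begin{enumerate}
\item[(i)] $N\simeq1$, $h\simeq h_0$ and $\sup|\theta|_h<1$. Thus $\partial_t$ is uniformly timelike and the slices $\Sigma_t$ are uniformly spacelike.
\item[(ii)] In the end, $k=g-\eta$ and $k_{LL}=g(L,L)$ satisfy
\[ |k|+r|Lk|\la r^{-1/2-\delta},\qquad |k_{LL}|+r|Lk_{LL}|\la\jb u^{1/2}r^{-1-\delta}. \]
\item[(iii)] $|\partial_tg|\la\mu(t)+(\jb t\jb u)^{-1/2-\delta}$ everywhere, and $|\partial_tk_{LL}|\la\mu(t)$ in the end.
\item[(iv)] The limit $g_+=\lim_{t\to\infty}g$, which is uniform on $\Sigma$ by (iii), is locally Lipschitz. For large $r$ it is $C^2$, with $|\partial^j(g_+-\eta)|\la r^{-j-\delta}$ for $j\le2$.
\end{enumerate}
\end{definition}

None of the constants is required to be small, and the past limit $g_-$ may differ from $g_+$. We may assume $\mu(t)\ge\jb t^{-1-\delta}$. All our results depend only on the conformal class of $g$.

\begin{example}[Stars]
Take for $r$ the Schwarzschild tortoise coordinate of the Boyer--Lindquist radius. Far out, a Kerr metric then has $k=O(r^{-1}\log r)$ and $k_{LL}=O(r^{-2})$, with the corresponding bounds on derivatives. So any stationary Lipschitz metric satisfying (i) with a Kerr end is admissible, whatever its trapped set. So is any uniformly Lipschitz modification of it in a bounded region of space which preserves (i) and has $\int\|\partial_tg\|_{L^\infty}\dd t<\infty$.
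\end{example}

\begin{example}[Vacuum perturbations of Minkowski space]
Consider the solutions of \cite{LR10}, whose data are small and Schwarzschild up to $O(r^{-1-\gamma})$, $0<\gamma<1$. We use the asymptotically Schwarzschild coordinates of \cite{Lin17,KL23}. In these, $g=g^0+h^1$, where $g^0$ is explicit. It equals $\eta$ in an interior cone and differs from $\eta$ by a symbol of size $r^{-1}\log r$ elsewhere, and $g^0(L,L)=O(r^{-2})$ near and outside the light cone. Let $H_1$ be the perturbation of the inverse metric corresponding to $h^1$. Let $\mathcal L$ be the identity or a modified Lie derivative along a Poincar\'e or scaling field. For small $\epsilon>0$, the vacuum case of \cite[Theorem 1.1]{KL23} gives
\[ |\partial\mathcal Lh^1|\la\jb{t+r}^{-1+\epsilon}\jb u^{-1},\qquad |\partial\mathcal LH_1|_{LL}\la\jb{t+r}^{-2+\epsilon}\jb{\min(u,0)}^{-\gamma}. \]
Integrate along $t+r=\text{const}$ from $t=0$, where $\mathcal Lh^1=O(r^{-1-\gamma})$. This yields
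\[ |\mathcal Lh^1|\la\jb{t+r}^{-1+2\epsilon},\qquad |\mathcal LH_1|_{LL}\la\jb{t+r}^{-1-\gamma+\epsilon}+\jb u\jb{t+r}^{-2+\epsilon}. \]
Now $H_1=-h^1$ up to quadratic terms, and $(t+r)L$ is the scaling field plus $\sum_i\omega^i(t\partial_i+x^i\partial_t)$. Hence (ii) and (iii) hold for small $\delta$, and $g_+=\eta$. Condition (i) follows from smallness. The past is treated in the same way, and joining the two charts across $t=0$ requires smoothing only in a compact set. These spacetimes are therefore admissible.
\end{example}

\subsection{Maxwell Fields and Potentials}

A real $2$-form is uniquely $F=\Re G$, where $G=(\dd t+\theta)\wedge Z+i*_hZ$ and $Z(t)$ is a complex $1$-form on $\Sigma$. Up to sign, $\Im G$ is the Hodge dual of $F$, so Maxwell's equations are $\dd G=0$. Define $\M$ and $D$ by
\[ *_{h_0}\M Z=*_hZ-i\theta\wedge Z,\qquad D=\M Z . \]
The matrix $\M$ is Hermitian, and $\M\simeq1$ by (i). Since $G=\dd t\wedge Z+i*_{h_0}D$, the equations become
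\begin{equation}\label{eq:max}
PZ:=\partial_t(\M Z)+i\curl Z=0,\qquad \dv D=0 .
\end{equation}
A potential $A=\mathfrak a\,\dd t+\bA$ satisfies $\dd A=F$ precisely when
\begin{equation}\label{eq:pot}
\partial_t\bA-\nabla\mathfrak a=\Re Z,\qquad\curl\bA=-\Im D .
\end{equation}
The real part $\bD=\Re D$ is the electric induction. Time reversal acts by $Z(t)\mapsto\bar Z(-t)$, so it is enough to give proofs for $t\ge0$.

The operator $P$ is symmetric hyperbolic, with bounded speed and locally Lipschitz coefficients. The Cauchy problem for $PZ=f\in L^1_{\rm loc}(\R;L^2)$ is thus well posed in $C(\R;L^2)$. Quadratic identities derived for regular solutions extend to this class by Friedrichs' lemma \cite{Fri54}, and we use this without further comment. The basic one is
\begin{equation}\label{eq:energy}
\partial_t\en+\dv q=-\jb{Z,\dot\M Z}+2\Re\jb{Z,f},\qquad \en=\jb{Z,\M Z},\quad q=-i\bar Z\times Z,
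\end{equation}
where $\dot\M=\partial_t\M$. We introduce the spaces
\[ \Hs=\{D\in L^2:\dv D=0\},\qquad\Hs_0=\overline{\curl C_c^\infty}=(\ker\curl)^\perp\subset\Hs . \]
If $PZ=0$, then $D(t)-D(0)=-i\curl\int_0^tZ\in\Hs_0$. The constraint and the class of $D$ in $\Hs/\Hs_0$ are therefore conserved. This class records the electric and magnetic charges, and we call a solution \emph{neutral} if $D\in\Hs_0$.

\subsection{Maxwell Components}

Let $J=in\times$, so that $q\cdot n=\jb{Z,JZ}$. In the end, $J$ has eigenvalues $1,0,-1$. The corresponding components $Z_+,Z_0,Z_-$ are the outgoing, radial and incoming parts of the field. Let $\Pi$ be the projection $Z\mapsto Z_+$ in the end and the identity on the core, and put $Z^\perp=(1-\Pi)Z$. Set
\[ \m=\M-1,\qquad\nu=\min\big(r^{-1/2-\delta},\,\jb u^{1/2}r^{-1-\delta}\big). \]
If $h=h_0+\gamma$, then $\m=\frac12\operatorname{tr}\gamma-\gamma-i\theta\times$ to first order in $k$. Hence $\Pi\m\Pi=-\frac12k_{LL}\Pi$ in the end, up to a smooth function of $k$ which vanishes quadratically. Since $r\jb u\gtrsim\jb t$, Definition \ref{def:adm} gives
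\begin{gather}
|\m|+r|L\m|\la r^{-1/2-\delta},\qquad|\Pi\m\Pi|+r|\Pi(L\m)\Pi|\la\nu\qquad\text{in the end},\label{eq:m1}\\
|\dot\M|\la\mu+(\jb t\jb u)^{-1/2-\delta},\qquad|\Pi\dot\M\Pi|\la\mu\qquad\text{everywhere}.\label{eq:m2}
\end{gather}
By Young's inequality, each of the matrices $b=\m$, $rL\m$, $\M^{-1}-1$ satisfies in the end
\begin{equation}\label{eq:young}
|\jb{Z,bZ}|\le\epsilon|Z^\perp|^2+C_\epsilon\nu|Z|^2\qquad\text{for every }\epsilon>0 .
\end{equation}
As $\nu\gtrsim1$ where $r$ is bounded, it follows that on all of $\Sigma$
\begin{equation}\label{eq:K}
\tfrac12|Z^\perp|^2-C\nu|Z|^2\le\jb{Z,(\M^{\pm1}-J)Z}\le C\big(|Z^\perp|^2+\nu|Z|^2\big).
\end{equation}

\section{A Priori Estimates}\label{sec:est}

\subsection{Energy Estimates}

For an interval $I\subset[0,\infty)$ define
\begin{align*}
\|Z\|_{X(I)}&=\sup_I\|Z(t)\|+\|\jb u^{-1/2-\delta}Z^\perp\|_{L^2(I\times\Sigma)},\\
\|f\|_{\mathcal N(I)}&=\inf\big\{\|f_1\|_{L^1(I;L^2)}+\|\jb u^{1/2+\delta}f_2\|_{L^2(I\times\Sigma)}:f=f_1+f_2,\ \Pi f_2=0\big\}.
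\end{align*}
Then $\int_I\int_\Sigma|\jb{Z,f}|\le\|Z\|_X\|f\|_{\mathcal N}$.

\begin{lemma}\label{lem:prod}
Let $I\subset[T,\infty)$ and $Y\in X(I)$.
\begin{enumerate}
\item[(a)] $\|\dot\M Y\|_{\mathcal N(I)}\le\epsilon(T)\|Y\|_{X(I)}$, where $\epsilon(T)=C(\int_T^\infty\mu+\jb T^{-\delta})$.
\item[(b)] If $u$ is bounded on the support of $Y$, then $\m Y\in\mathcal N(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:m2}, $\dot\M=b_1+b_2$ with $|b_1|\la\mu$, $|b_2|\la(\jb t\jb u)^{-1/2-\delta}$ and $\Pi b_2\Pi=0$. Take $f_1=b_1Y+\Pi b_2Y^\perp$ and $f_2=(1-\Pi)b_2Y$. Both are estimated using $\int_T^\infty\jb t^{-1-2\delta}\dd t\la\jb T^{-2\delta}$, together with the Cauchy--Schwarz inequality for $f_1$. Where $u$ is bounded, \eqref{eq:m1} shows that $\m$ obeys the bounds \eqref{eq:m2}. The same argument then proves (b).
\end{proof}

\begin{theorem}\label{thm:energy}
For $t_0\in I$, and with a constant independent of $I$ and $t_0$,
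\[ \|Z\|_{X(I)}\la\|Z(t_0)\|+\|PZ\|_{\mathcal N(I)} . \]
In particular, if $PZ=0$ then $\|Z(t)\|\simeq\|Z(0)\|$ for all $t$, and $\jb{Z,\dot\M Z}\in L^1([0,\infty)\times\Sigma)$.
\end{theorem}

\begin{proof}
For a weight $w(u)$, the identity \eqref{eq:energy} gives
\begin{equation}\label{eq:weight}
\frac{\dd}{\dd t}\int w\en=\int w'\jb{Z,(\M-J)Z}+\int w\big(2\Re\jb{Z,PZ}-\jb{Z,\dot\M Z}\big).
\end{equation}
Choose $w\simeq1$ with $w'=-\jb u^{-1-2\delta}$ to integrate forwards from $t_0$, and with $w'=\jb u^{-1-2\delta}$ to integrate backwards. We have $\jb u^{-1-2\delta}\nu\la\jb t^{-1-\delta}$, as one sees by separating $r\ge t/2$ from $r\le t/2$. For bounded $I\subset[T,\infty)$, \eqref{eq:K} and Lemma \ref{lem:prod} therefore give
\[ \|Z\|_X^2\la\|Z(t_0)\|^2+\epsilon(T)\|Z\|_X^2+\|Z\|_X\|PZ\|_{\mathcal N} . \]
Fix $T$ so large that the middle term is absorbed. On $[0,T]$ the estimate follows from Gr\"onwall's lemma. Unbounded intervals are obtained by exhaustion.
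\end{proof}

\begin{lemma}\label{lem:cook}
If $V\in C([T,\infty);L^2)$ and $PV\in\mathcal N([T,\infty))$, there is a unique solution of $PZ=0$ with $\|Z(t)-V(t)\|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $Z^s$ be the solution equal to $V$ at time $s$. For $T\le t\le s$, Theorem \ref{thm:energy} gives $\|Z^s(t)-V(t)\|\la\|PV\|_{\mathcal N([t,\infty))}$, and the right-hand side tends to zero as $t\to\infty$. Since $\|Z^s(0)-Z^t(0)\|\simeq\|Z^s(t)-V(t)\|$, the family $Z^s(0)$ is Cauchy. Its limit gives $Z$. Uniqueness follows from $\|Z(0)\|\simeq\|Z(t)\|$.
\end{proof}

\subsection{Decay of the Local Energy}

Fix $\zeta\in C_c^\infty((0,1))$ with $\int\zeta=1$. For $\lambda\ge1$ write $Z_\lambda(t)=\int\zeta(s)Z(t+s/\lambda)\,\dd s$. The next lemma says that energy does not escape to infinite frequency.

\begin{lemma}\label{lem:tight}
If $PZ=0$, then $\sup_{t\ge0}\|Z(t)-Z_\lambda(t)\|\to0$ as $\lambda\to\infty$.
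\end{lemma}

\begin{proof}
We have $PZ_\lambda=\partial_t\big(\M Z_\lambda-(\M Z)_\lambda\big)$. Letting the derivative fall on the kernel gives
\[ PZ_\lambda(t)=\dot\M(t)Z_\lambda(t)+\int_0^1\!\!\int_0^1s\zeta'(s)\,\dot\M(t+s's/\lambda)\,Z(t+s/\lambda)\,\dd s'\dd s . \]
The projection $\Pi$ is independent of $t$, and a time translation by at most $1$ changes $\jb u$ by a bounded factor. So Lemma \ref{lem:prod}(a) gives $\|PZ_\lambda\|_{\mathcal N([T,\infty))}\la\epsilon(T)\|Z(0)\|$, uniformly in $\lambda$. By Theorem \ref{thm:energy},
\[ \sup_{t\ge T}\|Z(t)-Z_\lambda(t)\|\la\|Z(T)-Z_\lambda(T)\|+\epsilon(T)\|Z(0)\| . \]
On $[0,T]$ we have $Z_\lambda\to Z$ uniformly, by continuity. Let $\lambda\to\infty$ and then $T\to\infty$.
\end{proof}

\begin{proposition}\label{prop:local}
For every neutral solution and every $R$,
\[ \lim_{T\to\infty}\frac1T\int_0^T\!\!\int_{r\le R}|Z|^2=0 . \]
\end{proposition}

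\begin{proof}
Let $\M_+$ be the matrix of $g_+$. The operator $H=\M_+^{-1}\curl$ is self-adjoint for the product $(\cdot,\M_+\cdot)$, and $e^{-itH}$ is the evolution for $g_+$. The orthogonal complement of its kernel is $\mathcal E=\M_+^{-1}\Hs_0$. By Proposition \ref{prop:rellich}, $H$ has no eigenvectors in $\mathcal E$.

We use the following compactness property. Suppose that $Y_j\rightharpoonup0$ in $L^2$, that $\curl Y_j$ is bounded in $L^2$, and that $\M_+Y_j-D_j\to0$ in $L^2$ with $\dv D_j=0$. The div--curl lemma \cite{Mur78} gives $\jb{Y_j,D_j}\to0$ in distributions, and hence $Y_j\to0$ in $L^2_{\rm loc}$.

Fix $\lambda$, and note that $(e^{-itH}Y)_\lambda=\hat\zeta(H/\lambda)e^{-itH}Y$. By the compactness property, $1_{r\le R}\,\hat\zeta(H/\lambda)$ is compact on $\mathcal E$. The uniform RAGE theorem \cite[\S5.4]{CFKS87} states that $S^{-1}\int_0^Se^{itH}Ke^{-itH}\dd t\to0$ in operator norm if $K$ is compact and $H$ has no eigenvalues. Given $\epsilon>0$, there is therefore an $S$ with
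\begin{equation}\label{eq:rage}
\frac1S\int_0^S\!\!\int_{r\le R}|(e^{-itH}Y)_\lambda|^2\le\epsilon\|Y\|^2\qquad\text{for all }Y\in\mathcal E .
\end{equation}

Now let $t_j\to\infty$. The functions $t\mapsto D(t_j+t)$ are bounded in $L^2$ and, by \eqref{eq:max}, weakly equicontinuous. A subsequence converges weakly for each $t$. Since $\M(t)\to\M_+$ uniformly, the limit solves the equation for $g_+$. It is thus $\M_+e^{-itH}Y$ for some $Y\in\mathcal E$ with $\|Y\|\la\|Z(0)\|$. Moreover $\curl Z_\lambda=i\partial_tD_\lambda$ is bounded in $L^2$, and $\M_+Z_\lambda-D_\lambda\to0$ as $t\to\infty$. The compactness property gives $Z_\lambda(t_j+t)\to(e^{-itH}Y)_\lambda$ in $L^2_{\rm loc}$ for each $t$. By dominated convergence and \eqref{eq:rage},
\[ \limsup_{t\to\infty}\frac1S\int_t^{t+S}\!\!\int_{r\le R}|Z_\lambda|^2\la\epsilon\|Z(0)\|^2 . \]
As $\epsilon$ is arbitrary, the claim holds with $Z_\lambda$ in place of $Z$. Lemma \ref{lem:tight} completes the proof.
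\end{proof}

\subsection{Concentration Near the Light Cone}

\begin{proposition}\label{prop:conc}
Let $Z$ be a solution with $D(0)\in\curl C_c^\infty$. For $t\ge0$ it is supported in $\{u\ge-u_0\}$ for some $u_0>0$, and
\[ \lim_{U\to\infty}\ \sup_{t\ge0}\int_{\Sigma_t\cap\{u\ge U\}}|Z|^2=0 . \]
\end{proposition}

\begin{proof}
Let $R(t)$ solve $R'=1+C_1\jb{R-t}^{1/2}\jb t^{-1-\delta}$, where $R(0)\ge1$ and $Z(0)$ is supported in $\{r\le R(0)\}$. Then $R-t$ is bounded. If $C_1$ is large, \eqref{eq:K} gives $R'\M-J\ge0$ for $R\le r\le R+1$. Integrate \eqref{eq:energy} against $\chi(r-R(t))$, where $\chi$ increases from $0$ to $1$ on $[0,1]$. Gr\"onwall's lemma shows that $Z=0$ for $r>R(t)$, which is the first claim.

In the end, \eqref{eq:max} gives
\[ \partial_t\jb{D,ix\times D}=-2\Re\big(x^jD^l(\partial_j\bar Z_l-\partial_l\bar Z_j)\big)=\en+\jb{Z,r(\partial_r\M)Z}-\dv\big(x\en-2\Re((x\cdot\bar Z)D)\big), \]
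where the second step uses $\dv D=0$. Subtracting this from $r$ times \eqref{eq:energy}, we obtain
\begin{equation}\label{eq:rp}
\partial_t\rho+\dv\mathbf j=-\jb{Z,(\M-J)Z}-\jb{Z,r(L\m)Z},
\end{equation}
with
\[ \rho=r\jb{D,(\M^{-1}-J)D},\qquad\mathbf j=rq-x\en+2\Re((x\cdot\bar Z)D). \]
Expansion in the eigenspaces of $J$ gives the exact formula
\[ \rho-\mathbf j\cdot n=r|Z_-+D_-|^2-r|D_+-Z_+|^2 . \]
Here $D_+-Z_+=\Pi\m Z$, and $r\nu\le\jb u^{1/2}$. Thus \eqref{eq:m1} and \eqref{eq:K} imply
\begin{equation}\label{eq:lower}
\rho-\mathbf j\cdot n\ge-C\big(\jb u^{1/2}\nu|Z|^2+|Z^\perp|^2\big),\qquad\rho\ge-C\jb u^{1/2}|Z|^2 .
\end{equation}

Let $w=e^{-u/U}$ with $U\ge1+u_0$, and integrate \eqref{eq:rp} against $\xi w$ over $[0,T]\times\Sigma$. From now on constants may depend on $Z$, but not on $T$ or $U$. By \eqref{eq:young} and \eqref{eq:K}, the right-hand side of \eqref{eq:rp} is at most $-\frac14|Z^\perp|^2+C\nu|Z|^2$. The derivatives of $w$ contribute $-U^{-1}\xi w(\rho-\mathbf j\cdot n)$, which we bound by \eqref{eq:lower}; its $|Z^\perp|^2$ part is absorbed for large $U$. Where $\xi\ne1$ we have $\nu\gtrsim1$. The initial term is $O(1)$, and by \eqref{eq:lower} the final term $\int_{\Sigma_T}\xi w\rho$ is at least $-CU^{1/2}$. Letting $T\to\infty$, we find
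\[ \int_0^\infty\!\!\int w\big(|Z^\perp|^2+\nu|Z|^2\big)\la U^{1/2}+\int_0^\infty\!\!\int e^{-u/2U}\nu|Z|^2 . \]
Where $r\ge t/2$ we have $e^{-u/2U}\nu\la U^{1/2}\jb t^{-1-\delta}$, so this region contributes $O(U^{1/2})$. Where $r\le t/2$ we have $e^{-u/2U}\nu\le e^{-t/4U}r^{-1/2-\delta}$. By Proposition \ref{prop:local} and the energy bound, the time averages of $\int r^{-1/2-\delta}|Z|^2$ tend to zero, so this region contributes $o(U)$. Hence
\begin{equation}\label{eq:oU}
\int_0^\infty\!\!\int w\big(|Z^\perp|^2+\nu|Z|^2\big)=o(U).
\end{equation}

Finally, \eqref{eq:weight} with the weight $1-w$ reads
\[ \int_{\Sigma_T}(1-w)\en=\int_{\Sigma_0}(1-w)\en+\frac1U\int_0^T\!\!\int w\jb{Z,(\M-J)Z}-\int_0^T\!\!\int(1-w)\jb{Z,\dot\M Z}. \]
As $U\to\infty$ the right-hand side tends to zero uniformly in $T$. For the middle term this follows from \eqref{eq:K} and \eqref{eq:oU}. For the others it follows from dominated convergence and Theorem \ref{thm:energy}. Since $1-w\ge\frac12$ for $u\ge U$, and $1-w\ge1-e^{u_0/U}$ on the support of $Z$, the second claim follows.
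\end{proof}

\section{The Scattering Construction}\label{sec:scat}

\subsection{Spaces of Initial and Scattering Data}

Let $\dot H^1(\Sigma)$ be the completion of $C_c^\infty$ in the norm $\|\nabla\cdot\|$. By Hardy's inequality this norm controls $\|r^{-1}\cdot\|$. We write $\dot H^1_C$ and $L^2_C$ for the real divergence-free $1$-forms in $\dot H^1$ and $L^2$. The following is a piece of standard $L^2$ Hodge theory, which we prove for completeness.

\begin{lemma}\label{lem:hodge}
Let $h'$ be a $C^2$ metric on $\Sigma$ with $\partial^j(h'-h_0)=O(r^{-j-\delta})$ for $j\le2$, and take all operators with respect to $h'$.
\begin{enumerate}
\item[(a)] The closed and co-closed $1$-forms in $L^2$ form a space of dimension $b_1(\Sigma)$.
\item[(b)] If $b_1(\Sigma)=0$, then $(\curl,\dv):\dot H^1\to L^2_C\oplus L^2$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
A harmonic function $\psi$ with $\dd\psi\in\dot H^1\subset L^6$ is $O(r^{1/2})$. It is therefore constant, because harmonic functions of this growth on an asymptotically flat manifold with one end are constant \cite[\S2]{Bar86}. The forms in (a) lie in $\dot H^1$ by elliptic estimates, so they inject into $H^1(\Sigma;\R)$. Conversely, the end is simply connected, so every class has a compactly supported representative. Its projection orthogonal to $\dd C_c^\infty$ is co-closed and lies in the same class. This proves (a).

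For (b) we use Bochner's formula
\[ \|\nabla\bA\|^2=\|\curl\bA\|^2+\|\dv\bA\|^2-\int\operatorname{Ric}(\bA,\bA). \]
The last term is a compact quadratic form on $\dot H^1$, since $\operatorname{Ric}=O(r^{-2-\delta})$. So the range is closed. An element of the kernel is the differential of a harmonic function, and vanishes by the first paragraph. If $(B,\psi)$ is orthogonal to the range, then $\curl B=\nabla\psi$. Thus $\psi$ is an $L^2$ harmonic function and vanishes, and then $B=0$ by (a).
\end{proof}

\begin{remark}\label{rmk:NT}
In \cite{NT22}, smallness of the Ricci curvature of the initial slice is used only to recover $\bA\in\dot H^1_C$ from the magnetic field, through the coercivity of Bochner's formula. Lemma \ref{lem:hodge}(b), applied to the induced metric, does this without smallness. That hypothesis can therefore be deleted from their theorem on CSCD spacetimes.
\end{remark}

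\begin{definition}
The spaces of \emph{radiation fields} and of \emph{static fields} are
\begin{align*}
\Rs^\pm&=\{\phi\in L^2(\R\times\Sp;\mathbb C^3):i\omega\times\phi=\pm\phi\},\\
\Ks^\pm&=\{Y\in L^2(\Sigma):\curl Y=0,\ \dv(\M_\pm Y)=0\},
\end{align*}
where $\M_\pm$ is the matrix of $g_\pm$. For $\phi\in\Rs^\pm$ we put $W_\phi(t,x)=\xi(r)\,r^{-1}\phi(t\mp r,\omega)$.
\end{definition}

We have $\|W_\phi(t)\|\le\|\phi\|$. As $t\to\pm\infty$, $\|W_\phi(t)\|\to\|\phi\|$ and $W_\phi(t)\to0$ in $L^2_{\rm loc}$. Orthogonal decomposition for the product $(\cdot,\M_\pm^{-1}\cdot)$ gives
\begin{equation}\label{eq:split}
\Hs=\Hs_0\oplus\M_\pm\Ks^\pm ,
\end{equation}
so $\dim_{\mathbb C}\Ks^\pm=\dim_{\mathbb C}\Hs/\Hs_0=b_1(\Sigma)$ by Lemma \ref{lem:hodge}(a). For smooth compactly supported $\phi$ and large $\pm t$, the formulae for $\curl$ and $\dv$ in polar coordinates give
\begin{equation}\label{eq:curlW}
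\curl W_\phi=iW_{\partial\phi}+r^{-2}(\curl_{\Sp}\phi)\,n,\qquad\dv W_\phi=r^{-2}\dv_{\Sp}\phi ,
\end{equation}
where $\partial$ is the derivative along the factor $\R$. The terms containing $r^{-2}$ are $O(|t|^{-1})$ in $L^2$.

\subsection{The Goursat Problem}

\begin{proposition}\label{prop:goursat}
For every $(\phi,Y)\in\Rs^+\oplus\Ks^+$ there is a unique solution of \eqref{eq:max} with $\|Z(t)-W_\phi(t)-Y\|\to0$ as $t\to\infty$. It satisfies $D(0)\in\M_+Y+\Hs_0$ and $\|Z(0)\|\simeq\|\phi\|+\|Y\|$.
\end{proposition}

\begin{proof}
First let $\phi$ be smooth and compactly supported. By \eqref{eq:curlW}, for large $t$,
\[ P(W_\phi+Y)=ir^{-2}(\curl_{\Sp}\phi)\,n+\m W_{\partial\phi}+\dot\M(W_\phi+Y). \]
The first term is annihilated by $\Pi$, is supported where $u$ is bounded, and is square integrable in spacetime. The fields $W_\phi$ and $W_{\partial\phi}$ lie in $X$ because their $\perp$ parts vanish. Also $Y\in X$, because $\int\jb{t-r}^{-1-2\delta}\dd t\la1$. By Lemma \ref{lem:prod} the whole expression lies in $\mathcal N$, and Lemma \ref{lem:cook} provides $Z$.

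Theorem \ref{thm:energy} gives $\|Z(0)\|^2\simeq\lim\|W_\phi(t)+Y\|^2=\|\phi\|^2+\|Y\|^2$. Further, $D(t)\rightharpoonup\M_+Y$ and $D(t)-D(0)\in\Hs_0$. Hence $D(0)\in\M_+Y+\Hs_0$, and in particular $\dv D=0$. All bounds are uniform in $t$, so the statements extend to $\phi\in\Rs^+$ by density.
\end{proof}

\subsection{Construction of Trace Operators}

\begin{theorem}\label{thm:fields}
Let $g$ be admissible. For every solution $Z\in C(\R;L^2)$ of \eqref{eq:max} there are unique $(\phi^\pm,Y^\pm)\in\Rs^\pm\oplus\Ks^\pm$ such that
\[ \lim_{t\to\pm\infty}\|Z(t)-W_{\phi^\pm}(t)-Y^\pm\|=0 . \]
The maps $D(0)\mapsto(\phi^\pm,Y^\pm)$ are isomorphisms from $\Hs$ onto $\Rs^\pm\oplus\Ks^\pm$. Moreover, $Y^\pm=0$ if and only if $Z$ is neutral.
\end{theorem}

\begin{proof}
The map $(\phi,Y)\mapsto D(0)$ of Proposition \ref{prop:goursat} is injective with closed range. By \eqref{eq:split}, its range meets every class modulo $\Hs_0$. It remains to show that the range contains $\curl C_c^\infty$.

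Let $D(0)\in\curl C_c^\infty$ and $\epsilon>0$. By Proposition \ref{prop:conc} and Lemma \ref{lem:tight}, there are $\chi\in C_c^\infty(\R)$ and $\lambda$ such that $V=\chi(u)Z_\lambda$ satisfies $\sup_{t\ge0}\|Z(t)-V(t)\|\le\epsilon$. For large $t$ the field $V$ is supported in the end, and we regard it as a field on $\R^3$. The flat operator $P_0=\partial_t+i\curl$ satisfies $P_0Z=-\partial_t(\m Z)$, so
\[ P_0V=\chi'(u)(1-J)Z_\lambda^\perp+\lambda\chi(u)\int\zeta'(s)\,(\m Z)(t+s/\lambda)\,\dd s . \]
The first term lies in $\mathcal N$ because $Z\in X$ and $\Pi(1-J)=0$. The second does by Lemma \ref{lem:prod}(b). Lemma \ref{lem:cook} on Minkowski space now gives a solution of $P_0Z^0=0$ with $\|V-Z^0\|\to0$. The divergence of $Z^0$ is conserved and $Z^0(t)\rightharpoonup0$, so $\dv Z^0=0$.

Every such flat solution satisfies $\|Z^0-W_\phi\|\to0$ for some $\phi\in\Rs^+$. Indeed, for data in $\curl C_c^\infty(\R^3)$, Kirchhoff's formula gives $Z^0=r^{-1}\phi(u,\omega)+O(r^{-2})$ with $u$ bounded on the support. The equation forces $J\phi=\phi$, and the general case follows by density and conservation of energy.

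Let $Z^\phi$ be the solution of Proposition \ref{prop:goursat} with data $(\phi,0)$. By Theorem \ref{thm:energy},
\[ \|Z(0)-Z^\phi(0)\|\la\limsup_{t\to\infty}\|Z(t)-Z^\phi(t)\|\le\epsilon . \]
Since the range is closed, it contains $D(0)$.
\end{proof}

We now pass to potentials. As in \cite{NT22}, the space of scattering data is $\dot H^1(\R;L^2(\Sp))$. It consists of the real $1$-forms $a(\cdot,\omega)$ tangent to $\Sp$ with $\partial a\in L^2(\R\times\Sp)$, modulo those with $\partial a=0$. The map $\phi\mapsto\Re\phi$ is an isomorphism from $\Rs^\pm$ onto the real tangential fields in $L^2$, with inverse $1\pm J$. So each $\phi^\pm$ corresponds to exactly one scattering datum $A^\pm$, through
\begin{equation}\label{eq:Apm}
\partial A^\pm=\Re\phi^\pm .
\end{equation}
Given a potential, let $\bA_T$ be the part of $\bA$ tangent to the spheres. Its rescaled restriction to $\Sigma_t$ is
\[ A^\pm_t(y,\omega)=r\bA_T(t,r\omega),\qquad y=t\mp r,\quad r\ge2 . \]

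\begin{theorem}\label{thm:pot}
Let $g$ be admissible and $H^1(\Sigma;\R)=0$. For every $(\bA(0),\bD(0))\in\dot H^1_C\oplus L^2_C$ there is a unique Maxwell potential of finite energy with these data such that $\bA\in C(\R;\dot H^1_C)$ and $\mathfrak a\in C(\R;\dot H^1)$. It satisfies
\begin{equation}\label{eq:potbound}
\sup_t\big(\|\nabla\bA\|+\|\partial_t\bA\|+\|\nabla\mathfrak a\|\big)\la\|\nabla\bA(0)\|+\|\bD(0)\| .
\end{equation}
There are unique $A^\pm\in\dot H^1(\R;L^2(\Sp))$ such that, as $t\to\pm\infty$,
\begin{equation}\label{eq:trace}
\int_{r\ge2}|\partial A^\pm_t-\partial A^\pm|^2\,\dd y\,\dd\omega\to0,\qquad\|\nabla\mathfrak a(t)\|\to0 .
\end{equation}
The trace operators $\mathfrak T^\pm:(\bA(0),\bD(0))\mapsto A^\pm$ are isomorphisms onto $\dot H^1(\R;L^2(\Sp))$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:hodge}, $\Hs=\Hs_0$, and $(\bA,\bD)\mapsto\bD-i\curl\bA$ is a real-linear isomorphism onto this space. Let $Z$ be the corresponding solution and $\mathbb P$ the orthogonal projection onto $\Hs_0$. The complement of $\Hs$ consists of the gradients of $\dot H^1$ functions, so we may define
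\[ \bA(t)=\bA(0)+\int_0^t\mathbb P\Re Z,\qquad\nabla\mathfrak a=-(1-\mathbb P)\Re Z . \]
Then \eqref{eq:pot} holds and $\dv\bA=0$. The difference $\bA(t)-\bA(0)$ and its curl are in $L^2$, so $\bA(t)\in\dot H^1_C$. Continuity and \eqref{eq:potbound} follow from Lemma \ref{lem:hodge} and Theorem \ref{thm:energy}. The field determines $\bA$ by Lemma \ref{lem:hodge}, and then $\mathfrak a$ by \eqref{eq:pot}, which gives uniqueness. With $A^\pm$ defined by \eqref{eq:Apm}, the maps $\mathfrak T^\pm$ are isomorphisms by Theorem \ref{thm:fields}.

It remains to prove \eqref{eq:trace}, which also characterises $A^\pm$. By Hardy's inequality, $\|\partial A_t^+\|_{L^2(\dd y\dd\omega)}\la\|\nabla\bA(t)\|$. In view of \eqref{eq:potbound}, it suffices to treat the dense set of solutions with $\phi^+=\partial\psi$, where $\psi\in\Rs^+$ is smooth and compactly supported. For these, \eqref{eq:curlW} and $\m=O(r^{-1/2-\delta})$ show that $Z$ and $D$ both equal $-i\curl W_\psi+o(1)$ in $L^2$. Hence $\nabla\mathfrak a\to0$. Also, the curl and the divergence of $\bA-\Re W_\psi$ tend to zero in $L^2$. By Lemma \ref{lem:hodge}, $\bA-\Re W_\psi\to0$ in $\dot H^1$. The rescaled restriction of $\Re W_\psi$ is $\Re\psi=A^+$, so \eqref{eq:trace} follows.
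\end{proof}

The second limit in \eqref{eq:trace} says that the temporal gauge, which in general is incompatible with the Coulomb gauge on a curved background, is recovered asymptotically.

\subsection{The Scattering Operator}

Return to arbitrary topology. Let $\mathfrak F^\pm:\Hs_0\to\Rs^\pm$ be the isomorphisms $D(0)\mapsto\phi^\pm$ given by Theorem \ref{thm:fields} on neutral solutions. Put $\Omega^\pm=(\mathfrak F^\pm)^{-1}$ and $S=\mathfrak F^+\Omega^-$.

\begin{definition}[Scattering operator]
The \emph{scattering operator for Maxwell potentials} is the isomorphism $\mathscr S:A^-\mapsto A^+$ of $\dot H^1(\R;L^2(\Sp))$ induced by $S$ through \eqref{eq:Apm}. If $H^1(\Sigma;\R)=0$, it equals $\mathfrak T^+\circ(\mathfrak T^-)^{-1}$.
\end{definition}

\begin{theorem}\label{thm:scale}
The operator $\mathscr S$ maps $H^1(\R;L^2(\Sp))$ onto itself, and preserves on this space the symplectic form $\int_{\R\times\Sp}a_1\cdot\partial a_2$ of Ashtekar and Streubel \cite{AS81}. For every $s\in[0,1]$, this restriction extends to an isomorphism of $\dot H^s(\R;L^2(\Sp))$.
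\end{theorem}

\begin{proof}
Let $\mathcal U(t):D(0)\mapsto D(t)$ be the evolution on $\Hs_0$, and $\mathbb P$ the orthogonal projection onto $\Hs_0$. Adjoints are taken for the unweighted $L^2$ products. We first claim that, for $B\in\Hs_0$ with $\curl B\in L^2$,
\begin{equation}\label{eq:dual}
\mathcal U(t)^{-1}\curl B=\curl\,\mathcal U(t)^*B .
\end{equation}
Let $Z_1$ be the solution with $D_1(t)=\curl B$, and set $B(t')=B-i\int_t^{t'}\mathbb PZ_1$. Then $\curl B(t')=D_1(t')$. For any neutral solution $Z_2$,
\[ \frac{\dd}{\dd t'}(B(t'),D_2(t'))=i(Z_1,D_2)-i(D_1,Z_2)=0, \]
because $\M$ is Hermitian. Thus $B(0)=\mathcal U(t)^*B$, which proves \eqref{eq:dual}.

Take $B=\mathbb PW_\psi(t)$, with $\psi\in\Rs^\pm$ smooth and compactly supported, and let $t\to\pm\infty$. By \eqref{eq:curlW} and the uniform bound on $\mathcal U(t)^{-1}$, the left-hand side of \eqref{eq:dual} tends to $\Omega^\pm(i\partial\psi)$. Since $(W_\psi(t),D(t))\to(\psi,\mathfrak F^\pm D(0))$ for every neutral solution, $\mathcal U(t)^*B\rightharpoonup(\mathfrak F^\pm)^*\psi$. Therefore
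\begin{equation}\label{eq:inter}
\curl\,(\mathfrak F^\pm)^*\psi=\Omega^\pm(i\partial\psi).
\end{equation}
By density, this holds whenever $\psi,\partial\psi\in\Rs^\pm$.

Now let $\psi,\partial\psi\in\Rs^-$, and set $\tilde\psi=(S^{-1})^*\psi=(\Omega^+)^*(\mathfrak F^-)^*\psi$. For a test function $\chi\in\Rs^+$, two applications of \eqref{eq:inter} give
\[ (\chi,S\,i\partial\psi)=\big((\mathfrak F^+)^*\chi,\curl(\mathfrak F^-)^*\psi\big)=\big(\Omega^+i\partial\chi,(\mathfrak F^-)^*\psi\big)=(i\partial\chi,\tilde\psi). \]
Hence $\partial\tilde\psi=S\partial\psi$, which means that $\mathscr S\Re\psi=\Re\tilde\psi$. The map $\psi\mapsto\tilde\psi$ is bounded for both the $L^2$ and the $\dot H^1$ norms, and so for the $\dot H^s$ norm by interpolation. Exchanging past and future gives the same statements for its inverse. Finally,
\[ (\tilde\psi_1,\partial\tilde\psi_2)=((S^{-1})^*\psi_1,S\partial\psi_2)=(\psi_1,\partial\psi_2), \]
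and the real part of $(\psi_1,\partial\psi_2)$ is $2\int\Re\psi_1\cdot\partial\Re\psi_2$.
\end{proof}

\appendix
\section{Absence of Time-Periodic Fields}

The proof below adapts the classical Carleman argument for Schr\"odinger operators; see \cite[\S17.2]{Hor85}, and \cite{KT06} for the use of weights which level off at infinity.

\begin{proposition}\label{prop:rellich}
If $Z\in L^2(\Sigma)$ and $\curl Z=\sigma\M_+Z$ with $\sigma\in\R\setminus\{0\}$, then $Z=0$.
\end{proposition}

\begin{proof}
\emph{Reduction to the end.} Let $h$ and $\theta$ now refer to $g_+$, and put $\dd_\theta=\dd+i\sigma\theta\wedge$. The equation, and the result of applying $\dd_\theta$ to it, are
\begin{equation}\label{eq:dirac}
\dd_\theta Z=\sigma*_hZ,\qquad\dd_\theta*_hZ=i\,\dd\theta\wedge Z .
\end{equation}
Thus $Z\in H^1_{\rm loc}$, and $|\dd Z|+|\dd*_hZ|\la|Z|$ on compact sets. By \cite{AKS62}, a form satisfying such an inequality for a Lipschitz metric on a connected manifold vanishes identically if it vanishes on an open set. (To work with real forms, use $\Re Z\wedge\dd y^1+\Im Z\wedge\dd y^2$ on $\Sigma\times\R^2$.) It suffices to prove that $Z=0$ for large $r$.

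For large $r$, elliptic regularity and (iv) give $Z\in H^1\cap H^2_{\rm loc}$. By \eqref{eq:dirac} and the Weitzenb\"ock formula, the Cartesian components of $Z$ satisfy
\[ |\Delta_{h,\theta}Z_j+\sigma^2Z_j|\la r^{-1-\delta}(|Z|+|\partial Z|), \]
where $\Delta_{h,\theta}$ is the scalar Laplacian of $h$ with connection $\dd+i\sigma\theta$. Put $s=\log r$ and $z=r^{1/2}(Z_1,Z_2,Z_3)$. From now on norms, integrals, $\nabla$ and $\Delta$ refer to the metric $r^{-2}h$, coupled to the same connection when acting on $z$ or $v$. Then
\[ |\nabla s|^2=1+O(e^{-\delta s}),\qquad\Hess s=O(e^{-\delta s}),\qquad|\dd\theta|\la e^{(1-\delta)s}. \]
With $V=\sigma^2e^{2s}$, we have
\begin{equation}\label{eq:cyl}
|\Delta z+Vz|\la e^{-\delta s}(|\nabla z|+e^s|z|),\qquad\int\big(|\nabla z|^2+e^{2s}|z|^2\big)<\infty .
\end{equation}

\emph{A Carleman estimate.} Let $\alpha=\delta/2$ and $\tau\ge1$. Let $\varphi(s)$ be a primitive of
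\[ p=\tau\,\frac{1-e^{-\alpha s}}{1+\tau^{-2}e^{\alpha s}} . \]
For each $\tau$, $\varphi$ is bounded on $[s_0,\infty)$. If $s_0$ is large, the first three derivatives of $p$ are $O(p)$ there, and $p\ge\frac14\tau e^{-\alpha s}$. Moreover $p'=p(b_1-b_2)$, where $b_1\ge\alpha e^{-\alpha s}$, $0\le b_2\le\alpha$ and $p^2b_2\le e^{\alpha s}$.

For $v\in H^2$ compactly supported in $\{s\ge s_0\}$, set $Q=|\nabla\varphi|^2+V$ and
\[ \mathcal Av=\Delta v+Qv,\qquad\mathcal Bv=-2\nabla\varphi\cdot\nabla v,\qquad E=\|\mathcal Av\|^2+\int(p^3e^{-\alpha s}+pV)|v|^2 . \]
Below, $o(E)$ denotes a term bounded by $E$ times a constant which tends to zero as $s_0\to\infty$, uniformly in $\tau$ and $v$. The inequality of arithmetic and geometric means gives $\int(p+p^2)|v|^2=o(E)$. If $|f|+|f'|+|f''|\la p$, then pairing $\mathcal Av$ with $f(s)v$ gives
\begin{equation}\label{eq:lag}
\int f\big(|\nabla v|^2-Q|v|^2\big)=-\Re\int f\jb{v,\mathcal Av}+\frac12\int(\Delta f)|v|^2=o(E).
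\end{equation}
Taking $f=pe^{-\delta s}$ and $f=pe^{-\alpha s}$, we find
\begin{equation}\label{eq:grad}
\int pe^{-\delta s}\big(|\nabla v|^2+Q|v|^2\big)=o(E),\qquad\int pe^{-\alpha s}|\nabla v|^2\la E .
\end{equation}
Integration by parts yields
\begin{align*}
2\Re(\mathcal Av,\mathcal Bv)={}&4\int\Hess\varphi(\nabla\bar v,\nabla v)+4\int\big(\Hess\varphi(\nabla\varphi,\nabla\varphi)+pV|\nabla s|^2\big)|v|^2\\
&-2\int\Delta\varphi\,\big(|\nabla v|^2-Q|v|^2\big)+O\Big(\int pe^{(1-\delta)s}|v||\nabla v|\Big),
\end{align*}
where the last term comes from the curvature $\sigma\,\dd\theta$. We have $\Hess\varphi=p'\dd s^2+O(pe^{-\delta s})$. By \eqref{eq:lag} and \eqref{eq:grad}, the whole second line is $o(E)$. The first term is at least
\[ -5\int pb_2|\nabla v|^2+o(E)=-5\int pb_2Q|v|^2+o(E)\ge-5\alpha\int pV|v|^2+o(E). \]
The second term is at least $\int(3\alpha p^3e^{-\alpha s}+3pV)|v|^2+o(E)$. Since $5\alpha<1$, it follows that $E\la\|\mathcal Av+\mathcal Bv\|^2$ once $s_0$ is large. Now
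\[ e^\varphi(\Delta+V)e^{-\varphi}v=\mathcal Av+\mathcal Bv-(\Delta\varphi)v,\qquad\|(\Delta\varphi)v\|^2=o(E). \]
Fix $s_0$ large and write $v=e^\varphi\tilde z$. Using \eqref{eq:grad} and $pe^{-\alpha s}\ge\frac14\tau e^{-\delta s}$, we conclude that, uniformly in $\tau$,
\begin{equation}\label{eq:carleman}
\tau\int e^{2\varphi-\delta s}\big(|\nabla\tilde z|^2+e^{2s}|\tilde z|^2\big)\la\int e^{2\varphi}|(\Delta+V)\tilde z|^2 .
\end{equation}

\emph{Conclusion.} Let $\chi(s)$ vanish for $s\le s_0$ and equal $1$ for $s\ge s_0+1$. Normalise $\varphi(s_0+1)=0$. Since $\varphi$ is bounded, \eqref{eq:cyl} allows us to apply \eqref{eq:carleman} to $\tilde z=\chi z$, by cutting off at infinity and passing to the limit. For large $\tau$, the contribution of $\{s\ge s_0+1\}$ to the right-hand side is absorbed by \eqref{eq:cyl}. The remaining contribution is bounded independently of $\tau$, because $\varphi\le0$ on $[s_0,s_0+1]$. As $\varphi\ge0$ beyond this interval, we obtain
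\[ \tau\int_{s\ge s_0+1}e^{(2-\delta)s}|z|^2\le C . \]
Letting $\tau\to\infty$ shows that $z=0$ for $s\ge s_0+1$.
\end{proof}

\end{document}
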